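\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{definition}[lemma]{Definition}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\bfR}{\mathbf R}
\newcommand{\Y}{\mathbf Y}
\newcommand{\W}{\mathbf W}
\newcommand{\y}{\mathbf y}
\newcommand{\bv}{\mathbf v}
\newcommand{\ii}{\mathrm i}
\newcommand{\vep}{\varepsilon}
\newcommand{\Dg}{\mathcal D_\gamma}
\newcommand{\MP}{Mar\v cenko--Pastur}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\arccot}{arccot}
\renewcommand{\Im}{\operatorname{Im}}

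\title{The \MP\ law is extremal among\\ random matrices with iid rows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a $p\times n$ matrix $\Y$ with iid rows, where $p/n\to\gamma\in(0,\infty)$. The law of a row is arbitrary: no moments, isotropy or independence of coordinates are assumed. We show that every limiting spectral distribution $H$ of $\bfR=\Y\Y'$ obeys a dichotomy. Either the moments of $H$ grow at least at the Poisson rate, or every ratio of an upper to a lower quantile of $H$ is at least as large as for the \MP\ law. In the second case $H$ dominates the \MP\ law with the same mean in the convex order, and it has a density on $(0,\infty)$ with a sharp universal bound.

It follows that, with exponentially high probability, the ordered eigenvalues of $\bfR$ divided by the largest one lie asymptotically below their Gaussian counterparts. In particular, no matrix with iid rows is asymptotically better conditioned than a Gaussian matrix. The largest eigenvalue of any sample correlation matrix of iid series is at least $(1+\sqrt\gamma)^2-o(1)$, and its convergence to this value already implies the \MP\ law. The main tool is a sharp inequality between the density and the distribution function that follows from the matrix \MP\ equation.
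\end{abstract}

\noindent\emph{MSC:} Primary 60B20; secondary 60E15, 62H20.\\
\emph{Keywords:} Sample correlation matrix, limiting spectral distribution, \MP\ law, star order, condition number, Alon--Boppana bound.

\section{Introduction}

Consider a random vector $\y\in\R^n$, whose law may depend on $n$ in any way, and independent copies $\y_1,\dots,\y_p$ of it. Let $\Y$ be the $p\times n$ matrix with rows $\y_i'$ and put
\[
\bfR=\Y\Y',\qquad \W=\Y'\Y=\sum_{i=1}^p\y_i\y_i'.
\]
These matrices have the same nonzero eigenvalues. If $\y_i$ is the $i$-th row of a data matrix scaled to unit length, then $\bfR$ is the sample correlation matrix of $p$ iid series, with any tails and any serial dependence. If the $\y_i$ are observations, then $\W/p$ is the sample covariance matrix of a general population. We work in the regime
\begin{equation}\label{Cg}
p=p_n\to\infty,\qquad p/n\to\gamma\in(0,\infty).\tag{$C_\gamma$}
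\end{equation}
The eigenvalues of $\bfR$ are denoted by $\lambda_1\ge\dots\ge\lambda_p$, and $F_\bfR=p^{-1}\sum_i\delta_{\lambda_i}$ is its empirical spectral distribution. We write $m=\min(p,n)$.

When $\sqrt n\,\y$ has iid standardized coordinates, $F_\bfR$ converges to the \MP\ (MP) law \cite{MP}. Under a finite fourth moment, $\lambda_1$ and $\lambda_m$ converge to its edges $(1\pm\sqrt\gamma)^2$ \cite{YBK,BY}. Much later work has replaced independence of the coordinates by concentration assumptions. See \cite{BZ,PP,Yaskov} for the MP law, \cite{CT} for the edges and \cite{FMPW} for local laws.

For sample correlation matrices of iid data, the MP law holds under finite variance \cite{Jiang}. Heiny and Yao \cite{HY} showed that symmetric, regularly varying entries of index $\alpha\in(0,2)$ lead instead to a new law $H_{\alpha,\gamma}$. It tends to the MP law as $\alpha\to2$ and to a modified Poisson law as $\alpha\to0$. Its first three moments are those of the MP law, and all later ones are larger. Dong, Heiny and Yao \cite{DHY} proved that it has no atoms outside the origin. Phase transitions for the extreme eigenvalues under finite variance were found in \cite{LPZZ,LLLXZ}.

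In all these correlation models, a departure from the Gaussian picture moves the extreme eigenvalues outward. This raises the question whether the MP law is extremal among \emph{all} distributions of $\y$. Comparisons are known for particular functionals. Heiny and Mikosch \cite{HM} compared moments for correlation matrices of symmetric iid data. Mourtada \cite{Mourtada} proved that Gaussian data asymptotically minimize the expected trace of the inverse of the whitened sample covariance matrix. Xie \cite{Xie} uses a Gaussian comparison for logarithmic determinants. These last two arguments rest on Jensen's inequality for the functional at hand. We are not aware of a distribution-free comparison for the spectral edges or for the shape of the spectrum.

\subsection*{About this paper}

We prove such a comparison without any assumption on the law of $\y$. Theorem~\ref{thm:main} says that a limiting spectral distribution either has moments of at least Poisson size or is more dispersed than the MP law at every quantile. The two boundary laws of \cite{HY} thus mark the two alternatives for all matrices with iid rows. Theorem~\ref{thm:eigen} turns this into an inequality for individual eigenvalues. Its consequences in Section~\ref{sec:appl} are analogues of two facts about regular graphs: the Alon--Boppana bound \cite{Nilli}, and the theorem that graphs attaining it have the spectral distribution of the tree \cite{AGV}.

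Sections~\ref{sec:moments}--\ref{sec:completion} contain the proof of Theorem~\ref{thm:main}, with the central argument in Section~\ref{sec:completion}. Theorem~\ref{thm:eigen} is proved in Section~\ref{sec:eigen}.

\section{Main results}

\subsection{The MP law as an extremal distribution}

Put $a_\gamma=(1-\sqrt\gamma)^2$, $b_\gamma=(1+\sqrt\gamma)^2$ and $\kappa=\min(1,1/\gamma)$. The MP law $\sigma_{MP,\gamma}$ has mass $1-\kappa$ at zero and density
\[
f_\gamma(x)=\frac{\sqrt{(b_\gamma-x)(x-a_\gamma)}}{2\pi\gamma x},\qquad a_\gamma<x<b_\gamma .
\]
Its mean is $1$ and its variance is $\gamma$. For a probability measure $H$ on $[0,\infty)$ we define the moments, the tail and the upper quantile function by
\[
\mu_k(H)=\int x^k\,dH(x)\in[0,\infty],\quad T_H(t)=H((t,\infty)),\quad Q_H(u)=\inf\{t\ge0:T_H(t)\le u\}.
\]
The tail $T_\gamma$ of the MP law is a decreasing bijection from $[a_\gamma,b_\gamma]$ to $[0,\kappa]$. We denote its inverse by $Q_\gamma$.

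\begin{definition}
The class $\Dg$ of laws \emph{more dispersed than} $\sigma_{MP,\gamma}$ consists of all $H$ such that
\begin{equation}\label{eq:star}
Q_H(v)\le\frac{Q_\gamma(v)}{Q_\gamma(u)}\,Q_H(u),\qquad 0<u<v<\kappa .
\end{equation}
\end{definition}

This is the star order of reliability theory \cite{SS}. It does not depend on the scale of $H$. The class $\Dg$ is closed under weak convergence, since quantile functions are right-continuous and converge at continuity points.

\begin{theorem}\label{thm:main}
Assume \eqref{Cg} and that $\E F_\bfR$ converges weakly to a probability measure $H$, possibly along a subsequence. Then at least one of the following holds.
\begin{enumerate}
\item[(1)] The moments of $H$ grow at least at the Poisson rate:
\begin{equation}\label{eq:poisson}
\liminf_{k\to\infty}\frac{\log k}{k}\,\mu_k(H)^{1/k}>0 .
\end{equation}
\item[(2)] $H\in\Dg$.
\end{enumerate}
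In particular, every limit with bounded support belongs to $\Dg$.
\end{theorem}

\begin{corollary}\label{cor:convex}
Let $H$ be a limit as in Theorem~\ref{thm:main} that belongs to $\Dg$.
\begin{enumerate}
\item[(1)] On $(0,\infty)$, $H$ has a density $h$ with $x\,h(x)\le 1/(\pi\sqrt\gamma)$.
\item[(2)] If $\mu_1=\mu_1(H)$ is finite, then for every convex $f:\R\to\R$,
\[
\int f(x)\,dH(x)\ge\int f(\mu_1x)\,d\sigma_{MP,\gamma}(x).
\]
Equality for one strictly convex $f$ forces $H$ to be the MP law scaled by $\mu_1$.
\end{enumerate}
\end{corollary}

The MP law attains the constant in part (1). Our second theorem needs neither a limit nor a normalization. Define the classical eigenvalue locations
\[
\ell_j=Q_{p/n}\Big(\frac{j-1}{p}\Big)>0,\qquad 1\le j\le m .
\]

\begin{theorem}\label{thm:eigen}
Assume \eqref{Cg} and let $\vep>0$. There are $c>0$ and $n_0$ such that for all $n\ge n_0$ and every law of $\y$, with probability at least $1-e^{-cn}$,
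\begin{equation}\label{eq:eigen}
\lambda_j\le\frac{\ell_j}{\ell_i}\,\lambda_i+\vep\lambda_1\qquad\text{for all }1\le i\le j\le m .
\end{equation}
\end{theorem}

For $\y\sim N(0,I/n)$ one has $\max_{j\le m}|\lambda_j-\ell_j|\to0$ in probability, so the coefficients in \eqref{eq:eigen} are optimal. The next examples show why the Poisson alternative and the term $\vep\lambda_1$ are needed.

\begin{example}
Let $\y$ be uniform on the standard basis of $\R^n$. The eigenvalues of $\W$ are the occupation numbers of $p$ balls in $n$ cells, and $H$ is the modified Poisson law of \cite{HY}. It has atoms at the positive integers, so $H\notin\Dg$, while $\mu_k(H)^{1/k}$ has exact order $k/\log k$. Hence the rate in \eqref{eq:poisson} is sharp. Moreover, a positive fraction of the eigenvalues equal $1$, and $\lambda_1$ has order $\log n/\log\log n$. So $\vep$ in \eqref{eq:eigen} cannot be replaced by a sequence of order $o(\log\log n/\log n)$.
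\end{example}

\begin{example}
The law $H_{\alpha,\gamma}$ differs from $\sigma_{MP,\gamma}$ but has the same mean and variance. By Corollary~\ref{cor:convex} it is not in $\Dg$, and so it satisfies \eqref{eq:poisson}. The simulations in \cite{HY} show a higher central peak together with a wider support. In general, a limit which violates the density bound of Corollary~\ref{cor:convex} must have unbounded support.
\end{example}

\subsection{A statistical application}\label{sec:appl}

Write $\bar\lambda=p^{-1}\tr\bfR$. For a sample correlation matrix, $\bar\lambda=1$.

\begin{proposition}\label{prop:edges}
Assume \eqref{Cg}.
\begin{enumerate}
\item[(1)] For every $\vep>0$, with probability at least $1-e^{-cn}$ for large $n$ and uniformly in the law of $\y$,
\begin{equation}\label{eq:edges}
\lambda_1\ge(b_\gamma-\vep)\bar\lambda,\qquad
\lambda_m\le\Big(\frac{a_\gamma}{b_\gamma}+\vep\Big)\lambda_1,\qquad
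\lambda_m\le a_\gamma\bar\lambda+\vep\lambda_1 .
\end{equation}
\item[(2)] Let $\P(\lambda_1>0)\to1$. Suppose that $\lambda_1/\bar\lambda\to b_\gamma$ in probability, or that $\gamma\ne1$ and $\lambda_m/\lambda_1\to a_\gamma/b_\gamma$ in probability. Then $F_{\bfR/\bar\lambda}$ converges weakly in probability to $\sigma_{MP,\gamma}$.
\end{enumerate}
\end{proposition}

For principal component analysis of $p$ iid series, this means that no choice of tails or serial dependence brings the top eigenvalue of the sample correlation matrix asymptotically below $(1+\sqrt\gamma)^2$. If it converges to that value, the whole spectrum follows the MP law.

There is also a consequence for covariance estimation. Let $\mathbf S$ be the sample covariance matrix of $n$ iid observations from any population in $\R^p$, with $\gamma<1$. Let $\Gamma$ be any deterministic positive definite matrix, for instance the population covariance if it exists and is invertible. We apply the second bound in \eqref{eq:edges} to the observations multiplied by $\Gamma^{-1/2}$, noting that $a_\gamma/b_\gamma$ is invariant under $\gamma\mapsto1/\gamma$. With probability tending to one,
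\[
\inf_{\tau>0}\big\|\tau\,\Gamma^{-1/2}\mathbf S\,\Gamma^{-1/2}-I\big\|
\ge\frac{b_\gamma-a_\gamma}{b_\gamma+a_\gamma}-o(1)=\frac{2\sqrt\gamma}{1+\gamma}-o(1).
\]
Gaussian data with covariance $\Gamma$ attain this bound.

\begin{remark}
The rows must be identically distributed: deterministic orthonormal rows are independent and give $\bfR=I$. We do not know whether $\vep\lambda_1$ can be replaced by $\vep\bar\lambda$ in the last bound of \eqref{eq:edges}.
\end{remark}

\section{Moments of $\bfR$ and the Poisson alternative}\label{sec:moments}

We write $\preceq$ for the positive semidefinite order, $\|\cdot\|$ for the operator norm and $\|\cdot\|_1$ for the trace norm. A prime on a vector or matrix denotes the transpose, without conjugation.

\subsection*{Outline of the proof of Theorem~\ref{thm:main}}

A truncation reduces the problem to vectors satisfying, for some constant $K\ge1$,
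\begin{equation}\label{B}
|\y|^2\le K\quad\text{a.s.},\qquad \Sigma:=p\,\E[\y\y']\preceq KI.\tag{$B$}
\end{equation}
The two alternatives are then separated by
\[
\theta_n=p\,\E\big[(\y_1'\y_2)^4\big].
\]
If $\theta_n\not\to0$, a positive fraction of the rows have a Poisson number of strongly correlated partners, which gives \eqref{eq:poisson}. If $\theta_n\to0$, the expected resolvent nearly solves a matrix form of the MP equation (Section~\ref{sec:potential}). This equation has no explicit solution. In Section~\ref{sec:completion}, a congruence turns it into barycentre relations between two families of real numbers. Jensen's inequality then yields
\[
t\,h(t)\le s\,f_\gamma(s)\qquad\text{whenever } T_H(t)=T_\gamma(s),
\]
which is the differential form of \eqref{eq:star}.

\subsection{Preliminary reduction by truncation}

\begin{lemma}\label{lem:trunc}
Suppose that $(\E F_\bfR)$ is tight and let $\delta\in(0,1)$. There are random vectors $\tilde\y\in\R^n$ satisfying \eqref{B} such that the associated matrices $\tilde\bfR$ obey
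\[
0\le\E F_\bfR((t,\infty))-\E F_{\tilde\bfR}((t,\infty))\le3\delta,\qquad t\ge0 .
\]
\end{lemma}

\begin{proof}
Choose $L\ge1$ with $\E F_\bfR((L/2,\infty))\le\delta^2/2$ for all $n$, and put $k=\lceil\delta p\rceil$. For $i\le k$, let $d_i$ be the distance from $\y_i$ to the span of $\{\y_j:j\le k,\ j\ne i\}$. Set $J=\{i\le k:d_i^2>L\}$.

If $J$ is nonempty, the principal submatrix $\bfR_J$ is invertible, and the diagonal entries of its inverse are less than $1/L$. Therefore at least $\#J/2$ eigenvalues of $\bfR_J$ exceed $L/2$. By interlacing the same is true for $\bfR$. This gives $k\,\P(d_1^2>L)=\E[\#J]\le\delta^2p$, so $\P(d_1^2>L)\le\delta$.

Fixing suitable values of $\y_2,\dots,\y_k$, we find a deterministic orthogonal projection $P_1$ of corank at most $\delta p$ with $\P(|P_1\y|^2>L)\le\delta$. Let $\hat\y=P_1\y\,\mathbf 1_{\{|P_1\y|^2\le L\}}$. The matrix $p\,\E[\hat\y\hat\y']$ has trace at most $pL$, so at most $\delta p$ of its eigenvalues exceed $K=L/\delta$. Let $P_2$ project onto the orthogonal complement of the corresponding eigenvectors. Then $\tilde\y=P_2\hat\y$ satisfies \eqref{B}.

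We have $\tilde\Y=D\Y P_1P_2$, where $D$ is diagonal with entries in $\{0,1\}$. Hence each singular value of $\tilde\Y$ is at most the corresponding one of $\Y$, which proves the first inequality. The second follows from $\E[\operatorname{rank}(\Y-\tilde\Y)]\le3\delta p$, because a perturbation of rank $r$ changes the number of singular values above any level by at most $r$.
\end{proof}

\subsection{Poisson growth of the moments}

\begin{lemma}\label{lem:poisson}
Assume \eqref{Cg}, \eqref{B} and $\E F_\bfR\to H$. If $\limsup_n\theta_n>0$, then \eqref{eq:poisson} holds.
\end{lemma}

\begin{proof}
By \eqref{B},
\[
\E e^{\y\y'/K}\preceq I+\frac{e-1}{pK}\Sigma\preceq(1+2/p)I .
\]
Applying the Golden--Thompson inequality $\tr e^{A+B}\le\tr(e^Ae^B)$ once for each row, as in \cite{AW}, gives $\E\tr e^{\W/K}\le e^2n$. By uniform integrability, $p^{-1}\E\tr\W^k\to\mu_k(H)$ for every $k\ge1$.

Pass to a subsequence on which $\theta_n\ge2\theta>0$. Put $\rho=\theta/K^2$ and $d(\bv)=p\,\P((\bv'\y)^2>\rho)$. For $|\bv|^2\le K$ we have $p\,\E(\bv'\y)^2\le K^2$, so $d(\bv)\le K^2/\rho$. Splitting the expectation in $\theta_n$ according to whether $(\y_1'\y_2)^2\le\rho$, we get
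\[
2\theta\le\rho K^2+K^4\,\E d(\y)=\theta+K^4\,\E d(\y).
\]
Since $d(\y)$ is bounded, there is $c\in(0,1)$ such that $\P(d(\y)\ge c)\ge c$ for all $n$ in the subsequence.

Let $\nu$ be the number of $j\ge2$ with $(\y_1'\y_j)^2>\rho$. Given $\y_1$, it is binomial with parameters $p-1$ and $d(\y_1)/p$. Thus, for every fixed integer $L\ge1$,
\[
\liminf_n\P(\nu\ge L)\ge c\,e^{-c}\frac{c^L}{L!}\ge\frac ce\Big(\frac cL\Big)^L .
\]
On $\{\nu\ge L\}$ we have $\y_1'\W\y_1\ge L\rho$, and Jensen's inequality gives
\[
\y_1'\W^k\y_1\ge\frac{(\y_1'\W\y_1)^k}{|\y_1|^{2k-2}}\ge\Big(\frac{L\rho}K\Big)^k .
\]
As $\E\tr\W^{k+1}=p\,\E[\y_1'\W^k\y_1]$, it follows that
\[
\mu_{k+1}(H)\ge\frac ce\Big(\frac cL\Big)^L\Big(\frac{L\rho}K\Big)^k .
\]
For $L=\lceil k/\log k\rceil$ we have $(c/L)^L=e^{-O(k)}$, which proves \eqref{eq:poisson}.
\end{proof}

\section{Calculation of the logarithmic potential}\label{sec:potential}

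In this section we assume \eqref{Cg}, \eqref{B} and $\theta_n\to0$. For $\Im z>0$ let
\[
G=(z-\W)^{-1},\qquad Z=\E G=U-\ii V,
\]
with $U$ and $V$ real symmetric. Constants and error terms are uniform for $z$ in compact subsets of the upper half-plane. We follow the usual leave-one-out method for deterministic equivalents; compare \cite{BZ,Louart}, and \cite{HLN} for formulas of the type \eqref{eq:potential}.

\subsection{Some technical estimates}

Clearly $\|G\|\le1/\Im z$. For $x\ge0$ we have $\Im(z/(z-x))\le0$. Hence $\Im\big(z(1-\bv'G\bv)\big)\ge\Im z$ for every $\bv\in\R^n$, and
\begin{equation}\label{eq:denom}
|1-\bv'G\bv|\ge\Im z/|z| .
\end{equation}
The same argument applies to $Z$ and to resolvents with some rows left out.

By \eqref{B}, $\E\W^2\preceq\Sigma^2+K\Sigma\preceq2K^2I$. Operator convexity of the inverse gives
\begin{equation}\label{eq:V}
V=\Im z\;\E\big[\{(z-\W)(\bar z-\W)\}^{-1}\big]\succeq\frac{\Im z}{2|z|^2+4K^2}\,I .
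\end{equation}
Consequently $\|V^{-1}\|$ and $\|Z^{-1}\|$ are bounded, and the spectrum of $Z$ lies in the open lower half-plane.

Finally, every deterministic complex matrix $A$ satisfies
\begin{equation}\label{eq:tensor}
p\,\E|\y_1'A\y_2|^4\le\|A\|^4\,\theta_n .
\end{equation}
Indeed, with $\mathbf t=\E[\y^{\otimes4}]$, the expectation on the left equals $\mathbf t'(A\otimes A\otimes\bar A\otimes\bar A)\mathbf t$, and $|\mathbf t|^2=\E(\y_1'\y_2)^4$.

\subsection{The matrix MP equation}

\begin{lemma}\label{lem:dyson}
The matrix
\begin{equation}\label{eq:Delta}
\Delta=zI-Z^{-1}-p\,\E\Big[\frac{\y\y'}{1-\y'Z\y}\Big]
\end{equation}
satisfies $\|\Delta\|_1=o(n)$. Moreover, with principal branches of the logarithm,
\begin{equation}\label{eq:potential}
\E\tr\log(z-\W)=z\tr Z-n-\tr\log Z+p\,\E\log(1-\y'Z\y)+o(n).
\end{equation}
\end{lemma}

\begin{proof}
Let $G_1$ be the resolvent with row $1$ left out, and $G_{1j}$ the one with rows $1$ and $j$ left out. The Sherman--Morrison formula reads
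\[
G_1-G_{1j}=\frac{G_{1j}\y_j\y_j'G_{1j}}{1-\y_j'G_{1j}\y_j}.
\]
Let $B$ be deterministic with $\|B\|\le1$. The Efron--Stein inequality, applied conditionally on $\y_1$, and \eqref{eq:denom} give
\[
\E|\y_1'(G_1-\E G_1)B\y_1|^2\le Cp\,\E\big[|\y_1'G_{12}\y_2|^2\,|\y_2'G_{12}B\y_1|^2\big]\le C\theta_n .
\]
In the last step we conditioned on $G_{12}$ and used the Cauchy--Schwarz inequality and \eqref{eq:tensor}. The Sherman--Morrison formula for $G-G_1$, together with $\E[\y\y']\preceq(K/p)I$, also gives $\|Z-\E G_1\|\le C/p$. Hence
\begin{equation}\label{eq:qf}
\sup_{\|B\|\le1}\E|\y_1'(G_1-Z)B\y_1|\to0 .
\end{equation}
Now $zZ-I=\E[\W G]=p\,\E[\y_1\y_1'G_1/(1-\y_1'G_1\y_1)]$, so
\[
\tr(\Delta ZB)=p\,\E\Big[\frac{\y_1'G_1B\y_1}{1-\y_1'G_1\y_1}-\frac{\y_1'ZB\y_1}{1-\y_1'Z\y_1}\Big].
\]
By \eqref{eq:denom} and \eqref{eq:qf} this is $o(n)$, uniformly in $B$. Thus $\|\Delta\|_1\le\|\Delta Z\|_1\|Z^{-1}\|=o(n)$.

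Denote the main term on the right of \eqref{eq:potential} by $\Phi(z)$. Differentiation gives
\[
\frac{d}{dz}\big(\Phi(z)-\E\tr\log(z-\W)\big)=\tr\Big(\Delta\frac{dZ}{dz}\Big)=o(n),
\]
because $dZ/dz=-\E G^2$ has bounded norm. At $z=\ii L$ we have
\[
\|zZ-I\|=\|\E[\W G]\|\le\|\E\W^2\|^{1/2}/L\le2K/L .
\]
For large $L$, both $\Phi(\ii L)$ and $\E\tr\log(\ii L-\W)$ therefore equal $n\log(\ii L)+O(n/L)$, with a constant independent of $n$ and $L$. We integrate from $\ii L$ to $z$, let $n\to\infty$ and then let $L\to\infty$. This proves \eqref{eq:potential}.
\end{proof}

\section{Completion of the proof of Theorem~\ref{thm:main}}\label{sec:completion}

\subsection{A convexity lemma}

We take $\arccot$ with values in $(0,\pi)$. Fix real numbers $w_0<x_0$ and define
\begin{equation}\label{eq:g}
A=-\frac{1+x_0w_0}{2},\qquad L_0(x)=(1+A)x-\frac{x_0+w_0}2,\qquad g(x)=\frac{L_0(x)}{1+x^2}-A\arccot x .
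\end{equation}
These constants are chosen so that
\[
g'(x)=-\frac{(x-x_0)(x-w_0)}{(1+x^2)^2}.
\]
Thus $g$ has a local minimum at $w_0$ and a local maximum at $x_0$. These extrema need not be global. The amounts by which they fail to be global are measured by
\[
\psi_1(x)=(1+x^2)\big(g(w_0)-g(x)\big)_+,\qquad \psi_2(x)=(1+x^2)\big(g(x)-g(x_0)\big)_+ .
\]
By construction,
\begin{equation}\label{eq:clip}
g(w_0)\le g(x)+\frac{\psi_1(x)-\psi_2(x)}{1+x^2}\le g(x_0),\qquad x\in\R .
\end{equation}

\begin{lemma}\label{lem:convex}
The function $\psi_1$ is convex and nondecreasing. The function $\psi_2$ is convex and vanishes on $[w_0,\infty)$.
\end{lemma}

\begin{proof}
We have $g\ge g(w_0)$ on $(-\infty,x_0]$, and $g$ decreases on $[x_0,\infty)$. So either $\psi_1\equiv0$, or $\{\psi_1>0\}=(x_1,\infty)$ for some $x_1>x_0$. In the second case put $q(x)=(1+x^2)(g(w_0)-g(x))$. This is a quadratic polynomial plus $A(1+x^2)\arccot x$. Hence
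\[
q'''(x)=-\frac{4A}{(1+x^2)^2},
\]
and $q''$ is monotone.

Note that $q(w_0)=q'(w_0)=q(x_1)=0$ and $q<0$ on $(w_0,x_1)$. Let $x_*$ minimize $q$ on this interval. Taylor's formula at $w_0$ shows that $q''<0$ somewhere in $(w_0,x_*)$. Taylor's formula at $x_*$ shows that $q''>0$ somewhere in $(x_*,x_1)$. By monotonicity, $q''>0$ on $[x_1,\infty)$. Since also $q'(x_1)\ge0$, the function $\psi_1=q\mathbf 1_{(x_1,\infty)}$ is convex and nondecreasing.

Up to an additive constant, $x\mapsto-g(-x)$ is the function \eqref{eq:g} for the pair $-x_0<-w_0$. Applying the first part to it shows that $x\mapsto\psi_2(-x)$ is convex. Finally, $g\le g(x_0)$ on $[w_0,\infty)$.
\end{proof}

\subsection{Comparison of the densities}

\begin{proposition}\label{prop:key}
Assume \eqref{Cg}, \eqref{B}, $\theta_n\to0$ and $\E F_\bfR\to H$. Then $H$ has a density $h$ on $(0,\infty)$. For almost every $t>0$ with $0<T_H(t)<\kappa$,
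\begin{equation}\label{eq:iso}
t\,h(t)\le s\,f_\gamma(s),\qquad\text{where } s=Q_\gamma(T_H(t)).
\end{equation}
Moreover, $H\in\Dg$.
\end{proposition}

\begin{proof}
We may assume that $\y\ne0$ a.s. Indeed, replacing the value $0$ by a fixed vector of length $p^{-1/2}$ changes $\W$ by a matrix of rank at most one. It also preserves $\theta_n\to0$, and \eqref{B} with $K+1$ in place of $K$.

Fix $w_0<x_0$ and use the notation \eqref{eq:g}. Let $z=te^{\ii\eta}$, where $t>0$ and $\eta\in(0,\pi/2)$ is so small that $\cot\eta\ge w_0$.

\smallskip\noindent\emph{Step 1: diagonalization by congruence.}
We use the real symmetric matrix $V^{-1/2}UV^{-1/2}$, which also appears in the stability analysis of the matrix Dyson equation in \cite{AEK}. Let $x_1,\dots,x_n$ be its eigenvalues, which are bounded by \eqref{eq:V}. Let $\mathbf e_1,\dots,\mathbf e_n$ be corresponding orthonormal eigenvectors and $\bv_j=V^{1/2}\mathbf e_j$. Then
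\[
Z=\sum_j(x_j-\ii)\bv_j\bv_j',\qquad \bv_j'Z^{-1}\bv_j=\frac1{x_j-\ii},\qquad\sum_j|\bv_j|^2=\tr V .
\]
Define the random variables
\begin{equation}\label{eq:w}
\omega_j=\frac{(\bv_j'\y)^2}{\y'V\y},\qquad w=\sum_j\omega_jx_j-\frac1{\y'V\y}.
\end{equation}
The $\omega_j$ are nonnegative and sum to one, and $1-\y'Z\y=(\y'V\y)(\ii-w)$. Evaluating the quadratic form of \eqref{eq:Delta} at $\bv_j$ gives
\[
\frac1{x_j-\ii}=p\,\E\Big[\frac{\omega_j}{w-\ii}\Big]+z|\bv_j|^2-\delta_j,\qquad\delta_j=\bv_j'\Delta\bv_j .
\]
By Lemma~\ref{lem:dyson}, $\sum_j|\delta_j|\le\|V\|\|\Delta\|_1=o(n)$. We combine real and imaginary parts, using $1/(x-\ii)=(x+\ii)/(1+x^2)$. For every real affine function $L$ this yields
\begin{equation}\label{eq:bary}
\frac{L(x_j)}{1+x_j^2}=p\,\E\Big[\frac{\omega_jL(w)}{1+w^2}\Big]+t|\bv_j|^2\sin\eta\;L(\cot\eta)+O(|\delta_j|).
\end{equation}
The constant in the error depends only on the size of the coefficients of $L$.

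\smallskip\noindent\emph{Step 2: two applications of Jensen's inequality.}
By \eqref{eq:w}, $w\le\sum_j\omega_jx_j$. Lemma~\ref{lem:convex} therefore gives $\psi_1(w)\le\sum_j\omega_j\psi_1(x_j)$. From \eqref{eq:bary} with $L\equiv1$ and from $\psi_1\ge0$ we obtain
\begin{equation}\label{eq:J1}
p\,\E\Big[\frac{\psi_1(w)}{1+w^2}\Big]\le\sum_j\frac{\psi_1(x_j)}{1+x_j^2}+o(n).
\end{equation}
Next, apply \eqref{eq:bary} to a supporting line $L_j$ of $\psi_2$ at $x_j$. These lines have bounded coefficients. They satisfy $L_j\le\psi_2$, and in particular $L_j(\cot\eta)\le\psi_2(\cot\eta)=0$. Summing over $j$ gives
\begin{equation}\label{eq:J2}
\sum_j\frac{\psi_2(x_j)}{1+x_j^2}\le p\,\E\Big[\frac{\psi_2(w)}{1+w^2}\Big]+o(n).
\end{equation}
Now use the upper bound of \eqref{eq:clip} at each $x_j$ and the lower bound at $w$. By \eqref{eq:J1} and \eqref{eq:J2}, the terms containing $\psi_1$ and $\psi_2$ have the favourable sign. Thus
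\begin{equation}\label{eq:gineq}
\sum_jg(x_j)-p\,\E g(w)\le n\,g(x_0)-p\,g(w_0)+o(n).
\end{equation}

\smallskip\noindent\emph{Step 3: the spectral meaning of \eqref{eq:gineq}.}
We have $\Im\log(1-\y'Z\y)=\pi-\arccot w$ and $\Im\tr\log Z=-\sum_j\arccot x_j$. For the second identity, replace $U$ by $\tau U$ with $0\le\tau\le1$. Both sides are continuous in $\tau$ and equal at $\tau=0$. They agree modulo $2\pi$ because $\det(\tau U-\ii V)=\det V\prod_j(\tau x_j-\ii)$.

Put
\[
N=\Im\E\tr\log(z-\W),\qquad D=-\Im(z\tr Z),\qquad M=t\tr V .
\]
The imaginary part of \eqref{eq:potential} reads
\[
N+D=\sum_j\arccot x_j+p\,\E[\pi-\arccot w]+o(n).
\]
Summing \eqref{eq:bary} for $L=L_0$, and writing $c_\eta=\sin\eta\,L_0(\cot\eta)$, we get
\[
\sum_j\frac{L_0(x_j)}{1+x_j^2}-p\,\E\Big[\frac{L_0(w)}{1+w^2}\Big]=c_\eta M+o(n).
\]
So the left side of \eqref{eq:gineq} equals $c_\eta M-A(N+D-\pi p)+o(n)$.

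The expected eigenvalue counting measure of $\W$, divided by $p$, converges weakly to $\underline H=H+(\gamma^{-1}-1)\delta_0$. Hence $N/p$, $D/p$ and $M/p$ converge respectively to
\[
N_\eta(t)=\int\arg(z-x)\,d\underline H(x),\quad
D_\eta(t)=\int\frac{tx\sin\eta}{|z-x|^2}\,d\underline H(x),\quad
M_\eta(t)=\int\frac{t^2\sin\eta}{|z-x|^2}\,d\underline H(x).
\]
We conclude that for all $t>0$,
\begin{equation}\label{eq:smoothed}
c_\eta M_\eta(t)-AD_\eta(t)\le AN_\eta(t)+C_0,\qquad C_0:=\gamma^{-1}g(x_0)-g(w_0)-\pi A .
\end{equation}

\smallskip\noindent\emph{Step 4: passage to the real axis.}
Let $\chi\ge0$ be continuous with compact support in $(0,\infty)$. Since $|z-x|^2=(t-x\cos\eta)^2+x^2\sin^2\eta$, the properties of the Poisson kernel show that
\[
\int_0^\infty\frac{x\sin\eta}{|z-x|^2}\,\chi(t)\,dt\qquad\text{and}\qquad\int_0^\infty\frac{t\sin\eta}{|z-x|^2}\,\chi(t)\,dt
\]
both tend to $\pi\chi(x)$ as $\eta\to0$, for every $x\ge0$. They are bounded uniformly in $x$ and $\eta$; for small $x$, use $|z-x|\ge t/2$ on the support of $\chi$. Moreover, $c_\eta\to1+A$, and $N_\eta\to\pi T_H$ boundedly and almost everywhere. Integrating \eqref{eq:smoothed} against $\chi(t)\,dt/t$ and letting $\eta\to0$ gives
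\[
\pi\int\chi\,dH\le\int_0^\infty\big(\pi AT_H(t)+C_0\big)\chi(t)\,\frac{dt}t .
\]
Hence $H$ has a density $h$ on $(0,\infty)$, and
\begin{equation}\label{eq:line}
t\,h(t)\le A\,T_H(t)+C_0/\pi\qquad\text{for almost every }t>0 .
\end{equation}

\smallskip\noindent\emph{Step 5: choice of $x_0$ and $w_0$.}
Let $r=\sqrt\gamma$. Write $s\in(a_\gamma,b_\gamma)$ as $s=1+r^2+2r\cos\varphi$ with $\varphi\in(0,\pi)$, so that $\pi sf_\gamma(s)=r^{-1}\sin\varphi$. Set
\[
\vartheta_1=\arg(1+re^{\ii\varphi}),\quad\vartheta_2=\arg(r+e^{\ii\varphi}),\qquad x_0=\cot\vartheta_1,\quad w_0=-\cot\vartheta_2 .
\]
Then $x_0-w_0=s/(r\sin\varphi)>0$, and
\[
\frac{\gamma^{-1}}{x_0-\ii}-\frac1{w_0-\ii}
=\frac{\sin\varphi}{s}\Big(\frac1r+e^{\ii\varphi}+r+e^{-\ii\varphi}\Big)=\frac{\sin\varphi}r .
\]
Inserting the real and imaginary parts of this identity into \eqref{eq:g}, and using $\arccot w_0=\pi-\vartheta_2$, we find
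\[
C_0=\frac{\sin\varphi}r-A\Big(\frac{\vartheta_1}{\gamma}+\vartheta_2-\frac{\sin\varphi}r\Big).
\]
We have $d\vartheta_1/d\varphi=(r^2+r\cos\varphi)/s$ and $d\vartheta_2/d\varphi=(1+r\cos\varphi)/s$. So the expression in parentheses has derivative $2\sin^2\varphi/s$ and vanishes at $\varphi=0$. The same is true of $\pi T_\gamma(s)$, and the two are therefore equal. Now \eqref{eq:line} becomes
\[
t\,h(t)\le s\,f_\gamma(s)+A\,\big(T_H(t)-T_\gamma(s)\big),
\]
where $A$ depends continuously on $s$. For almost every $t$ this holds for all rational $s\in(a_\gamma,b_\gamma)$, and hence for all $s$ in that interval. Choosing $s=Q_\gamma(T_H(t))$ proves \eqref{eq:iso}.

\smallskip\noindent\emph{Step 6: integration.}
Let $0<u<v<\kappa$. If $Q_H(v)=0$, then \eqref{eq:star} is trivial. Otherwise $T_H$ is absolutely continuous on $[Q_H(v),Q_H(u)]$ and decreases from $v$ to $u$ there. By \eqref{eq:iso}, almost everywhere on this interval,
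\[
\frac d{dt}\log Q_\gamma(T_H(t))=\frac{h(t)}{s\,f_\gamma(s)}\le\frac1t .
\]
Integration gives $Q_\gamma(u)/Q_\gamma(v)\le Q_H(u)/Q_H(v)$, which is \eqref{eq:star}.
\end{proof}

\subsection{Removal of the truncation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that \eqref{eq:poisson} fails for $H$. Fix $\delta\in(0,1)$ and take $\tilde\y$ from Lemma~\ref{lem:trunc}. Along a subsequence, $\E F_{\tilde\bfR}$ converges to a probability measure $H_\delta$ with $0\le T_H-T_{H_\delta}\le3\delta$. The moments of $H_\delta$ are at most those of $H$, so \eqref{eq:poisson} also fails for $H_\delta$. By Lemma~\ref{lem:poisson}, the quantity $\theta_n$ for $\tilde\y$ tends to zero along this subsequence. Proposition~\ref{prop:key} gives $H_\delta\in\Dg$. Since $H_\delta\to H$ as $\delta\to0$ and $\Dg$ is closed, $H\in\Dg$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:convex}]
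The rank of $\bfR$ is at most $m$, so $T_H(0)\le\kappa$. Since $sf_\gamma(s)\le1/(\pi\sqrt\gamma)$, we have $\log(Q_\gamma(u)/Q_\gamma(v))\ge\pi\sqrt\gamma\,(v-u)$ for $0<u<v<\kappa$. If $0<t_1<t_2$ and $T_H(t_2)<u<v<T_H(t_1)$, then $t_1\le Q_H(v)\le Q_H(u)\le t_2$. So \eqref{eq:star} yields
\[
\pi\sqrt\gamma\,\big(T_H(t_1)-T_H(t_2)\big)\le\log(t_2/t_1),
\]
which proves (1).

Part (2) is the classical passage from the star order to the convex order. The function $d=Q_H-\mu_1Q_\gamma$ has integral zero over $(0,\kappa)$. By \eqref{eq:star}, there is $u_0\in[0,\kappa]$ with $d\ge0$ on $(0,u_0)$ and $d\le0$ on $(u_0,\kappa)$. If $f'$ denotes the right derivative of $f$, then
\[
f(Q_H(u))-f(\mu_1Q_\gamma(u))\ge f'(\mu_1Q_\gamma(u))\,d(u)\ge f'(\mu_1Q_\gamma(u_0))\,d(u).
\]
We integrate over $(0,\kappa)$; both laws put their remaining mass at zero. For strictly convex $f$, the first inequality is strict wherever $d(u)\ne0$.
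\end{proof}

\section{Proof of Theorem~\ref{thm:eigen} for individual eigenvalues}\label{sec:eigen}

We may assume $\vep<1$. Suppose that the theorem is false. Then, along a subsequence, there are laws of $\y$ for which the event $E_n$ that \eqref{eq:eigen} fails has probability $e^{-o(n)}$. On $E_n$, let $i\le j$ be a pair violating \eqref{eq:eigen}. Since $\lambda_j\le\lambda_i\le\lambda_1$,
\begin{equation}\label{eq:violate}
\lambda_j>\vep\lambda_1>0\qquad\text{and}\qquad\ell_j<(1-\vep)\ell_i\le(1-\vep)\ell_1 .
\end{equation}
Note that $\ell_{k_n}\to Q_\gamma(u)$ whenever $k_n\le m$ and $k_n/p\to u$. Hence there is $\delta>0$ such that $j\ge\delta p$ for large $n$. Therefore $F_\bfR((\vep\lambda_1,\infty))\ge\delta$ on $E_n$.

We first find a deterministic scale for the spectrum. Let $T_n(t)=\E F_\bfR((t,\infty))$. By interlacing, resampling one row changes $F_\bfR((t,\infty))$ by at most $1/p$. The bounded differences inequality gives
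\begin{equation}\label{eq:conc}
\P\big(|F_\bfR((t,\infty))-T_n(t)|\ge\zeta\big)\le2e^{-2p\zeta^2},\qquad t\ge0,\ \zeta>0 .
\end{equation}
Put $\tau_n=\inf\{t\ge0:T_n(t)\le\delta/2\}$. By \eqref{eq:conc}, $F_\bfR((\tau_n,\infty))<\delta$ outside an exponentially small event. After removing that event from $E_n$, we have $\vep\lambda_1<\tau_n$ on $E_n$, and still $\P(E_n)=e^{-o(n)}$. In particular $\tau_n>0$, and we rescale $\y$ so that $\tau_n=1$. Then $T_n(1/2)>\delta/2$. Removing a second exponentially small event, we may assume that
\[
1/2<\lambda_1<1/\vep\qquad\text{on }E_n .
\]

Since $\P(\lambda_1<1/\vep)\ge e^{-o(n)}$, inequality \eqref{eq:conc} forces $T_n(1/\vep)\to0$. Along a further subsequence, $\E F_\bfR$ converges to a law $H$ on $[0,1/\vep]$. By Theorem~\ref{thm:main}, $H\in\Dg$.

Using \eqref{eq:conc} at rational $t$ and a diagonal argument, we select one outcome in each $E_n$ such that $F_\bfR\to H$ along the selected outcomes. For these, $\lambda_{\lfloor up\rfloor+1}\to Q_H(u)$ at every continuity point $u$ of $Q_H$. We may also assume that the violating indices satisfy $i/p\to u$ and $j/p\to v$, where $0\le u\le v\le\kappa$ and $v\ge\delta$.

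For every continuity point $v_1<v$ we have $\limsup\lambda_j\le Q_H(v_1)$. If $Q_\gamma(v)=0$, then \eqref{eq:star} shows that $Q_H(v_1)\to0$ as $v_1\uparrow v$. This contradicts $\lambda_j>\vep/2$. So $Q_\gamma(v)>0$ and $\ell_j/\ell_i\to Q_\gamma(v)/Q_\gamma(u)$. By \eqref{eq:violate}, $u<v$. For continuity points $u_1,v_1$ with $u<u_1<v_1<v$,
\[
\limsup\lambda_j\le Q_H(v_1)\le\frac{Q_\gamma(v_1)}{Q_\gamma(u_1)}\,Q_H(u_1)\le\frac{Q_\gamma(v_1)}{Q_\gamma(u_1)}\,\liminf\lambda_i .
\]
Letting $u_1\downarrow u$ and $v_1\uparrow v$, we obtain $\limsup(\lambda_j-\lambda_i\ell_j/\ell_i)\le0$. But this difference exceeds $\vep\lambda_1>\vep/2$. The contradiction proves Theorem~\ref{thm:eigen}.\hfill$\square$

\begin{proof}[Proof of Proposition~\ref{prop:edges}]
We have $\ell_1\to b_\gamma$, $\ell_m\to a_\gamma$ and $p^{-1}\sum_{j\le m}\ell_j\to1$. Apply \eqref{eq:eigen} with a sufficiently small $\vep$. The first bound in \eqref{eq:edges} follows by taking $i=1$ and summing over $j$. The second is the case $i=1$, $j=m$. The third follows by taking $j=m$, multiplying by $\ell_i$ and summing over $i$.

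For part (2), put $\rho_j=\ell_1\lambda_j/\lambda_1$. By \eqref{eq:eigen}, $\rho_j\le\ell_j+o_\P(1)$ uniformly in $j\le m$. Under the first hypothesis, $p^{-1}\sum_{j\le m}(\rho_j-\ell_j)\to0$ in probability. Under the second, $\rho_m\to a_\gamma>0$, and \eqref{eq:eigen} with $j=m$ gives $\rho_i\ge\ell_i-o_\P(1)$ uniformly in $i$. In both cases
\[
p^{-1}\sum_{j\le m}|\rho_j-\ell_j|\to0\qquad\text{in probability}.
\]
Hence $\ell_1\bar\lambda/\lambda_1\to1$ in probability, and $\rho_j$ may be replaced by $\lambda_j/\bar\lambda$ in this sum. This proves the convergence to $\sigma_{MP,\gamma}$.
\end{proof}

\end{document}
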